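\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bz{\bar\zeta}
\begin{document}
\title{Covariant Form of Off-Forward Parton Distributions in 1+1 Dimensional QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bring the off-forward parton distributions (OFPDs) of large-$N_C$ two-dimensional QCD into a manifestly covariant form. For all positive quark masses and all meson states, the $x<\zeta$ part equals an explicit functional of the two external wave functions plus a sum over meson poles. Each residue is fixed by two constants, which are single integrals independent of the kinematics. It follows that all moments obey polynomiality and are meromorphic in $t$. The same formula yields a proof of the parity relation for the three-meson vertex directly from the 't~Hooft equation. We also obtain the pion OFPD in the chiral limit in closed form, which explains why the region $x<\zeta$ contributes so little to the form factor.
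\end{abstract}
\maketitle

\section{Introduction}

Hard exclusive reactions such as deeply virtual Compton scattering are described by off-forward parton distributions (OFPDs) \cite{ji,ar},
\be
f_\zeta(x)=\int\frac{dx^-}{4\pi}\,e^{ixp^+x^-}\langle p'|\bar q(0)\gamma^+q(x^-)|p\rangle ,
\qquad \zeta=\frac{p^+-p'^+}{p^+},\qquad t=(p-p')^2 .
\ee
In light-cone Fock space an OFPD has two very different parts. For $x>\zeta$ it is an overlap of wave functions, while for $x<\zeta$ the operator couples to a $q\bar q$ pair. Lorentz invariance ties the two together, since each moment in $x$ must be a polynomial in $\zeta$ whose coefficients are form factors. Neither part has this property by itself, and it is instructive to see how their sum acquires it in a confining field theory.

The 't~Hooft model \cite{thooft}, i.e.\ $QCD_{1+1}$ for $N_C\to\infty$, is the natural place to look. Starting from Einhorn's form factors \cite{einhorn}, Burkardt \cite{mb} obtained its OFPDs to leading order in $1/N_C$. Jia {\it et al.} \cite{jia} treated flavor-neutral mesons and quasi-distributions in a Hamiltonian framework. In both works the $x<\zeta$ part is a sum over meson poles, weighted with the three-meson vertex \cite{ccg}. This vertex is a double integral which has to be recomputed for every $\zeta$, and which is not analytic at $\zeta=0$.

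Covariance is well hidden in this representation. The most complete analysis known to us is that of Syamtomov \cite{sy}. For the second moment and equal quark masses, and under hypotheses on the endpoint expansion, he showed that fractional powers and logarithms of $\zeta$ cancel between the two regions through order $t^2$. Parity is hidden as well. It relates the on-shell vertex at two different values of $\zeta$. Kochergin \cite{koch} checked this relation numerically and noted that it was unclear how to derive it from the 't~Hooft equation.

In this paper we determine the full $\zeta$ dependence. Our main result is
\be
f_\zeta(x)=f^0_\zeta(x)+\Theta(\zeta-x)\sum_r\phi_r\!\left(\frac x\zeta\right)\frac{\epsilon N_r+T_r}{t-\mu_r^2}.
\label{main}
\ee
Here $\phi_r$ and $\mu_r$ are the wave functions and masses of the exchanged mesons, and $\epsilon$ is the pseudoscalar invariant formed from $p$ and $p'$. The function $f^0_\zeta$ involves only the two external wave functions, and all its moments are polynomials in $\zeta$. The numbers $N_r$ and $T_r$ depend on neither $\zeta$ nor $t$. A split into a polynomial part and a meson-exchange part is familiar from the theory of double distributions \cite{ar,pw}. Here both parts are computed from the dynamics.

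Section II collects the known expressions and introduces the transforms we need. Eq.~(\ref{main}) is derived in Section III. We apply it to moments and form factors in Section IV and to parity in Section V. Section VI treats the chiral limit, and Section VII is a summary. Estimates on the wave functions are proved in the Appendix.

\section{Wave functions and off-forward distributions in two-dimensional QCD}

We use units in which $g^2N_C/2\pi=1$ and take all quark masses to be positive. A meson made of a quark $i$ and an antiquark $j$ obeys
\be
\mu^2\phi(u)=\left(\frac{m_i^2}{u}+\frac{m_j^2}{1-u}\right)\phi(u)+{\rm P}\!\!\int_0^1\!du'\,\frac{\phi(u)-\phi(u')}{(u-u')^2}.
\label{th}
\ee
As usual, the operator on the r.h.s.\ is defined through its quadratic form. Its spectrum is positive and discrete, and it has a complete orthonormal set of real eigenfunctions.

Let the current turn flavor 1 into flavor 2, with an antiquark of flavor 3 as spectator. The incoming meson $(1\bar3)$ has wave function $\psi$ and mass $M$. The outgoing meson $(2\bar3)$ has $\psi'$ and $M'$, and the exchanged mesons $(1\bar2)$ have $\phi_r$ and $\mu_r$. Primes never denote derivatives. With $0<\zeta<1$ and $\bz=1-\zeta$, the two invariants are
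\be
t=M^2+M'^2-M^2\bz-\frac{M'^2}{\bz},\qquad
\epsilon=\frac{p^-p'^+-p^+p'^-}{2}=\frac12\left(M^2\bz-\frac{M'^2}{\bz}\right).
\label{kin}
\ee
Our starting point is the result of Ref.~\cite{mb}, which for $t\ne\mu_r^2$ reads
\be
f_\zeta(x)=\psi(x)\,\psi'\!\left(\frac{x-\zeta}{\bz}\right)\quad(x>\zeta),\qquad
f_\zeta(x)=\sum_r\phi_r\!\left(\frac x\zeta\right)\frac{\Gamma_r(\zeta)}{t-\mu_r^2}\quad(x<\zeta).
\label{old}
\ee
The three-meson vertex is
\be
\Gamma_r(\zeta)=\left\{\frac{\psi(x)-\psi(y)}{(y-x)^2}\right\},\qquad
\{G\}\equiv\int_0^\zeta\!dx\int_\zeta^1\!dy\;\phi_r(u)\,\psi'(v)\,G(x,y),
\label{vertex}
\ee
where $u=x/\zeta$ and $v=(y-\zeta)/\bz$. The $y$ integral in $\Gamma_r$ is a bounded function of $x$, so the series in Eq.~(\ref{old}) converges in $L^2(0,\zeta)$.

Following Fateev, Lukyanov and Zamolodchikov \cite{flz}, we use the variable $\theta=\ln[u/(1-u)]$ and the functions $e_s(u)=[u/(1-u)]^s=e^{s\theta}$. For a solution of Eq.~(\ref{th}) we define
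\be
A(s)=\int_0^1\frac{du}{u}\,\phi(u)e_s(u),\qquad J(s)=\int_0^1du\,\phi(u)e_s(u).
\ee
A subscript $+$ will denote a unit shift, $A_+(s)=A(s+1)$. Thus $A_+$ has $1/(1-u)$ in place of $1/u$, and $A+A_+=\int d\theta\,\phi\,e^{s\theta}$. The interaction is diagonal in $s$ (see the Appendix), and for imaginary $s$ one has
\be
J+J_+=A_+,\qquad c_iA+c_jA_+=\mu^2J,\qquad c_i(s)\equiv m_i^2-1+\pi s\cot\pi s .
\label{tq}
\ee
This is a first-order form of the difference equation of Ref.~\cite{flz}, which was extended to general masses in Refs.~\cite{ak}. Note that $c_i-c_j$ is a constant.

We need one regularity property, proved in the Appendix. Every eigenfunction is holomorphic for $|{\rm Im}\,\theta|<\pi$, and there is a $\gamma>0$ such that
\be
|\phi|\le Ce^{-\gamma|{\rm Re}\,\theta|}\qquad{\rm for}\quad|{\rm Im}\,\theta|\le 3\pi/4 .
\label{reg}
\ee
Shifting the $\theta$ contour then shows that $A$ and $J$ are holomorphic for $-\gamma<{\rm Re}\,s<1+\gamma$. They are $O(e^{-3\pi|{\rm Im}\,s|/4})$ on closed substrips. We call such functions {\it regular}. Finally we define
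\be
\langle G\rangle\equiv\int_{-i\infty}^{i\infty}\frac{ds}{2\pi i}\,\frac{\sin\pi s}{\pi}\,G(s).
\ee
If $G$ is a product of two or more regular functions, the contour can be moved by one unit, which gives the rule
\be
\langle G_+\rangle=-\langle G\rangle .
\label{shift}
\ee

\section{Covariant form of the off-forward distributions}

Let $(X,J_X)$, $(Y,J_Y)$ and $(Z,J_Z)$ be the transforms $(A,J)$ of $\phi_r(u)$, $\psi'(u)$ and $\psi(1-u)$, respectively. The reflection of $\psi$ puts the flavors in cyclic order:
\be
c_1X+c_2X_+=\mu_r^2J_X,\qquad c_2Y+c_3Y_+=M'^2J_Y,\qquad c_3Z+c_1Z_+=M^2J_Z .
\label{three}
\ee
Fourier inversion gives
\be
\psi(x)=\int_{-i\infty}^{i\infty}\frac{ds}{2\pi i}\,(Z+Z_+)\,e_s(x).
\label{inv}
\ee
We will show that Eq.~(\ref{main}) holds with the real constants
\be
N_r=\langle X_+Y_+Z_+\rangle,\qquad T_r=-\frac{a_r+b_r}{2},
\label{NT}
\ee
where
\be
a_r=M'^2\langle X_+J_Y(Z+Z_+)\rangle,\qquad b_r=M^2\langle X(Y+Y_+)J_Z\rangle .
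\label{ab}
\ee
The function $f^0_\zeta$ equals the overlap in Eq.~(\ref{old}) for $x>\zeta$. For $x<\zeta$ it is
\be
f^0_\zeta(x)=-\frac{\nu(u)}2-\left\langle(Z+Z_+)\,e_s(u)\int_\zeta^1\!dy\,\frac{\psi'(v)e_s(v)}{y-x}\right\rangle,
\qquad
\nu(u)=\langle e_s(u)(Y_+Z_+-YZ)\rangle .
\label{f0}
\ee

The idea is to evaluate the vertex with $\psi$ replaced by a single mode $e_s$, using the bound state equations of the other two mesons. When the modes are summed, the equation for $\psi$ removes the remaining double integrals on shell.

{\it A single mode.} For $|{\rm Re}\,s|<1$ and $z$ outside $[a,b]$,
\be
\int_a^b\frac{dx'}{x'-z}\left(\frac{x'-a}{b-x'}\right)^{s}=\frac{\pi}{\sin\pi s}\left[1-\left(\frac{z-a}{z-b}\right)^{s}\right].
\label{elem}
\ee
For $a<z<b$ the principal value follows on replacing the last power by $\cos\pi s\,[(z-a)/(b-z)]^s$. Let $s$ be imaginary and $K(x,y)=e_s(u)e_s(v)$. Partial fractions and Eq.~(\ref{elem}) give
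\begin{align}
{\rm P}\!\!\int_0^\zeta\!dx'\frac{K(x',y)}{(y-x')(x'-x)}&=\frac{\pi}{\sin\pi s}\,\frac{e_s(y)-K\cos\pi s}{y-x},\nonumber\\
{\rm P}\!\!\int_\zeta^1\!dy'\frac{K(x,y')}{(y'-x)(y'-y)}&=\frac{\pi}{\sin\pi s}\,\frac{e_s(x)-K\cos\pi s}{y-x}.
\label{hilb}
\end{align}
The appearance of $e_s(x)$ and $e_s(y)$, the modes of the {\it incoming} meson, is what makes the method work.

In the variables $x$ and $y$, the equations for $\phi_r$ and $\psi'$ read
\begin{align}
\left[\frac{m_1^2-1}{x}+\frac{m_2^2-1}{\zeta-x}-\frac{\mu_r^2}{\zeta}\right]\phi_r(u)&=\partial_x\,{\rm P}\!\!\int_0^\zeta\!dx'\frac{\phi_r(u')}{x'-x},\nonumber\\
\left[\frac{m_2^2-1}{y-\zeta}+\frac{m_3^2-1}{1-y}-\frac{M'^2}{\bz}\right]\psi'(v)&=\partial_y\,{\rm P}\!\!\int_\zeta^1\!dy'\frac{\psi'(v')}{y'-y}.
\end{align}
We multiply the first by $\psi'K/(y-x)$ and the second by $\phi_rK/(y-x)$, integrate over $x$ and $y$, and add. The symmetric operators on the r.h.s.\ are moved onto $K/(y-x)$ and evaluated with Eq.~(\ref{hilb}).\footnote{This is legitimate because, in the relevant variable $\theta$, the operator is a Fourier multiplier, the wave function is a Schwartz function, and $K/(y-x)$ is bounded with all derivatives at a fixed value of the other variable. All resulting double integrals converge absolutely by Eq.~(\ref{reg}).} Since $\partial_x+\partial_y$ annihilates $1/(y-x)$ and
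\be
(\partial_x+\partial_y)K=sK\left[\frac1x+\frac1{\zeta-x}+\frac1{y-\zeta}+\frac1{1-y}\right],
\ee
each $m_i^2-1$ is promoted to $c_i$. The two terms with $c_2$ add up to $c_2(y-x)/[(\zeta-x)(y-\zeta)]$, so that their integral factorizes. The result is
\be
\frac{\pi}{\sin\pi s}\left\{\frac{e_s(x)-e_s(y)}{(y-x)^2}\right\}
=\left(M^2+\frac{\mu_r^2-t}{\zeta}\right)D-c_1L-c_3R-c_2X_+Y ,
\label{mode}
\ee
where we used $M'^2/\bz=M^2-t/\zeta$ and defined
\be
D=\left\{\frac K{y-x}\right\},\qquad L=\left\{\frac K{x(y-x)}\right\},\qquad R=\left\{\frac K{(1-y)(y-x)}\right\}.
\ee
The functions $D$ and $L$ are regular. To see this, shift the contour of $\theta(v)$ by $\pm3\pi i/4$. Then $|\arg v|\le3\pi/4$, so that $|y-x|=|\zeta(1-u)+\bz v|$ stays above a fixed multiple of $\zeta(1-u)+\bz|v|$, and Eq.~(\ref{reg}) applies.

Under $s\to s+1$, $K$ is multiplied by $x(y-\zeta)/[(\zeta-x)(1-y)]$. The identities
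\be
y-\zeta=(y-x)-(\zeta-x),\qquad x(y-\zeta)-(\zeta-x)(1-y)=\zeta(y-x)-(\zeta-x)
\ee
give $L_+=X_+Y_+-R$ and $D_+-D=\zeta X_+Y_+-R$. Hence
\be
R=X_+Y_+-L_+,\qquad D_+-D=L_+-\bz X_+Y_+ .
\label{rec}
\ee

{\it Summing the modes.} We insert Eq.~(\ref{inv}) into the vertex and use Eqs.~(\ref{mode}), (\ref{rec}) and (\ref{three}). This yields
\be
\Gamma_r=\big\langle(Z+Z_+)(M^2D-c_1L+c_3L_+)\big\rangle-a_r+\frac{\mu_r^2-t}{\zeta}\big\langle(Z+Z_+)D\big\rangle .
\label{step}
\ee
By the shift rule (\ref{shift}), Eq.~(\ref{rec}) and $Z_+=J_Z+J_{Z+}$,
\be
\langle(Z+Z_+)D\rangle=\langle Z_+(D-D_+)\rangle=\bz N_r-\langle Z_+L_+\rangle=\bz N_r+\langle J_Z(L-L_+)\rangle .
\ee
With $M^2J_Z=c_3Z+c_1Z_+$, the first bracket in Eq.~(\ref{step}) therefore equals
\be
M^2\bz N_r+(c_3-c_1)\langle ZL+Z_+L_+\rangle=M^2\bz N_r .
\label{cancel}
\ee
The terms with $L$ have dropped out because $c_3-c_1$ is constant.

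It remains to express $M^2\bz$ through $\epsilon$. From $X_+=J_X+J_{X+}$ and the shift rule we have
\be
N_r=\langle J_X(Y_+Z_+-YZ)\rangle=\int_0^1du\,\phi_r(u)\nu(u),
\label{Nnu}
\ee
and the first equality also holds after cyclic permutations of $X,Y,Z$. Using Eq.~(\ref{three}), the three versions give
\begin{align}
M^2N_r+b_r&=\langle(X+X_+)Y_+(c_3Z+c_1Z_+)\rangle,\nonumber\\
M'^2N_r-a_r&=-\langle(X+X_+)Z(c_2Y+c_3Y_+)\rangle,\nonumber\\
\mu_r^2N_r&=\langle(c_1X+c_2X_+)(Y_+Z_+-YZ)\rangle .
\end{align}
The sum of the first two lines minus the third is $(c_1-c_2)\langle XYZ+X_+Y_+Z_+\rangle=0$. Thus $(M^2+M'^2-\mu_r^2)N_r=a_r-b_r$. Since $M^2\bz=\epsilon+(M^2+M'^2-t)/2$, Eqs.~(\ref{step}) and (\ref{cancel}) become
\be
\Gamma_r(\zeta)=\epsilon N_r+T_r+(t-\mu_r^2)\int_0^1du\,\phi_r(u)f^0_\zeta(\zeta u).
\label{gamma}
\ee
Both $\nu$ and $f^0_\zeta$ are bounded functions, by Eq.~(\ref{reg}) and the same contour shift as above. We may therefore insert Eq.~(\ref{gamma}) into Eq.~(\ref{old}) and use the completeness of the $\phi_r$. This proves Eq.~(\ref{main}), with the series converging in $L^2(0,\zeta)$. It also shows that
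\be
\sum_rN_r^2<\infty,\qquad\sum_rT_r^2/\mu_r^4<\infty .
\label{l2}
\ee

The physical content of Eq.~(\ref{gamma}) is simple. On shell, the three-meson vertex is $\epsilon N_r+T_r$, the most general Lorentz invariant coupling of three spinless particles in two dimensions. All of its complicated dependence on $\zeta$ is an off-shell effect, which cancels the meson propagator and is summed into $f^0_\zeta$.

\section{Moments and form factors}

The moments of $f^0_\zeta$ can be generated from its Cauchy transform at $z>1$. Let $\tilde v$ be defined by $\theta(\tilde v)=\theta(v)+\lambda$, with $e^\lambda=z/(z-\zeta)$. Eq.~(\ref{elem}) gives
\be
\int_0^\zeta\frac{dx\,e_s(u)}{z-x}=\frac{\pi(e^{s\lambda}-1)}{\sin\pi s},\qquad
e_s(v)\int_0^\zeta\frac{dx\,e_s(u)}{(z-x)(y-x)}=\frac{\pi}{\sin\pi s}\,\frac{e_s(y)-e_s(\tilde v)}{z-y}.
\ee
The factors $\sin\pi s$ cancel against those in Eq.~(\ref{f0}), and the $s$ integrals reduce to Fourier inversions. The two terms of Eq.~(\ref{f0}) contribute
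\be
\frac12\int d\theta(v)\,\psi(\tilde v)\psi'(v)(\tilde v-v)
\qquad{\rm and}\qquad
\int_\zeta^1\!dy\,\psi'(v)\,\frac{\psi(\tilde v)-\psi(y)}{z-y}.
\ee
The term with $\psi(y)$ cancels the entire contribution from $x>\zeta$. What is left can be written as
\be
\int_0^1dx\,\frac{f^0_\zeta(x)}{z-x}=W\!\left(0,\frac\zeta z,\frac1z\right),
\label{gen}
\ee
where
\be
W(\delta_1,\delta_2,\delta_3)=\int_0^\infty\frac{d\rho}{\rho}\,\psi(v_1)\psi'(v_2)\left(\frac{v_1+v_2}2-v_3\right),
\qquad v_i=\frac{(1-\delta_i)\rho}{1+(1-\delta_i)\rho}.
\ee
Here $v_1=\tilde v$ and $v_2=v$, and we used $dy/(z-y)=(v_2-v_3)\,d\rho/\rho$.

By Eq.~(\ref{reg}), $W$ is holomorphic near $\delta_i=0$. The coefficient of $z^{-n-1}$ in Eq.~(\ref{gen}) is therefore a polynomial $Q_n(\zeta)$ of degree at most $n+1$. Eq.~(\ref{kin}) implies $\zeta\epsilon=t-\zeta(M^2-M'^2+t)/2$, so that
\be
\int_0^1dx\,x^nf_\zeta(x)=Q_n(\zeta)+\zeta^n\sum_r\frac{tN_r+\zeta\left[T_r-\frac12(M^2-M'^2+t)N_r\right]}{t-\mu_r^2}\int_0^1du\,u^n\phi_r(u).
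\label{poly}
\ee
By Eq.~(\ref{l2}) and the Schwarz inequality, the sum converges absolutely and locally uniformly for all complex $t\neq\mu_r^2$.

Eq.~(\ref{poly}) is the polynomiality condition. In two dimensions $t$ is a function of $\zeta$, and the essential point is that the coefficients are meromorphic in $t$, with only simple poles at the meson masses. In particular, every moment is analytic at $\zeta=0$. The fractional powers and logarithms from the two regions thus cancel to all orders, for all moments, states and positive masses.

For an elastic matrix element ($m_1=m_2$, $\psi'=\psi$) we pass to the symmetric variables $\bar x=(2x-\zeta)/(2-\zeta)$ and $\xi=\zeta/(2-\zeta)$. Then $t=-4M^2\xi^2/(1-\xi^2)$ and $2\xi\epsilon=t$. Since $W$ is unchanged by a common rescaling of the $1-\delta_i$, the generating function becomes
\be
W\!\left(-\frac\xi z,\frac\xi z,\frac1z\right)=\sum_{n\ge0}\frac{q_n(\xi)}{z^{n+1}} .
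\ee
$W$ is now symmetric in its first two arguments, so the polynomials $q_n$ are even. Expanding to second order gives $q_0=1$ and $q_1=(1-\xi^2)\int_0^1dx\,x\psi^2$.

The $\phi_r$ can be chosen to satisfy $\phi_r(1-u)=\eta_r\phi_r(u)$, i.e.\ $X(1-s)=\eta_rX(s)$. Moreover $Z(s)=Y(1-s)$ and $J_Z(s)=J_Y(-s)$. Substituting $s\to-s$ in Eqs.~(\ref{NT}) and (\ref{ab}) gives $N_r=\eta_rN_r$ and $a_r=-\eta_rb_r$. With $d_{nr}=\int_0^1du\,(2u-1)^n\phi_r$ we find
\be
h_n\equiv\int d\bar x\,\bar x^nf_\zeta=q_n(\xi)+
\begin{cases}
\displaystyle\xi^n\,t\sum_r\frac{d_{nr}N_r}{t-\mu_r^2}&(n\ {\rm even}),\\[3mm]
\displaystyle2\xi^{n+1}\sum_r\frac{d_{nr}T_r}{t-\mu_r^2}&(n\ {\rm odd}).
\end{cases}
\label{elastic}
\ee
Only even powers of $\xi$ occur, and only the highest one carries a dependence on $t$.

The case $n=0$ is the vector form factor. From $\int_0^1du\,e_s=\pi s/\sin\pi s$, a unit shift of the contour and Parseval's theorem,
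\be
\sum_rd_{0r}N_r=\int_0^1du\,\nu=\int\frac{ds}{2\pi i}\,s\,(Y_+Z_+-YZ)=-\int\frac{ds}{2\pi i}\,Y_+Z_+=-\int_0^1dx\,\psi^2=-1 .
\ee
Hence
\be
F(t)=\sum_r\frac{\mu_r^2\,d_{0r}N_r}{t-\mu_r^2}.
\ee
Pole sums of this type have long been used in the model \cite{einhorn,jm}. Here the sum is shown to converge absolutely and without subtractions. Its residues are explicit even for poles below threshold, where $\zeta$ is complex and the residues had to be found by other means \cite{gl}.

As a check, let $m_1=m_2=m_3$. Then $T_r=-\frac12\mu_r^2\langle J_X(Y+Y_+)(Z+Z_+)\rangle$. Completeness and $\int_0^1du\,(2u-1)e_s=\pi s^2/\sin\pi s$ give $\sum_rd_{1r}T_r/\mu_r^2=I/2$, with $I=\int_0^1dx\,x(1-x)(\partial_x\psi)^2$. Therefore
\be
2h_1=1+\frac t{M^2}\left(\frac14+\frac I2\right)+O(t^2).
\ee
This is the slope of the energy-momentum form factor which Ref.~\cite{sy} obtained from an endpoint analysis of the overlap.

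\section{Parity of the three-meson vertex}

Parity interchanges $p^+$ and $p^-$ and so reverses $\epsilon$. It should therefore force one of $N_r$, $T_r$ to vanish. To prove this for arbitrary masses we need the action of parity on a single wave function, which for $m_i\ne m_j$ is not the reflection $u\to1-u$.

Take $\gamma$ small enough that ${\rm Re}\,c_i>0$ for $|{\rm Re}\,s|\le\gamma$ (see the Appendix). For $0<{\rm Re}\,s<1$ define
\be
\ln G_{ij}(s)=\int_{-i\infty}^{i\infty}\frac{ds'}{2\pi i}\,\frac{\pi\sin2\pi s}{\cos2\pi s-\cos2\pi s'}\,\big[\ln c_j(s')-\ln c_i(s')\big].
\ee
The kernel is the part of $\pi\cot\pi(s'-s)$ that is even in $s'$, and the bracket is even and $O(1/|s'|)$. Deforming the contour continues $\ln G_{ij}$ to $-\gamma<{\rm Re}\,s<1+\gamma$, where it grows at most logarithmically. The residue at $s'=s$ gives the first of the relations
\be
\frac{G_{ij}(s+1)}{G_{ij}(s)}=\frac{c_j(s)}{c_i(s)},\qquad G_{ij}(s)G_{ij}(1-s)=1,\qquad G_{12}G_{23}G_{31}=1,
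\label{G}
\ee
and the other two are evident from the definition.

Given a solution $(A,J)$ of Eq.~(\ref{tq}), put $G=G_{ij}$, $\Delta=m_i^2-m_j^2$ and
\be
\tilde A(s)=\frac{A(1-s)}{G(s)},\qquad\tilde J(s)=\frac{J(-s)+\Delta A(1-s)/\mu^2}{G(s)} .
\ee
Both functions are holomorphic for $-\gamma<{\rm Re}\,s<1+\gamma$ and decay exponentially. Eq.~(\ref{tq}) at $-s$ shows that
\be
\mu^2G\tilde J=c_i\,[A(-s)+A(1-s)]=G\,(c_i\tilde A+c_j\tilde A_+).
\label{partq}
\ee
Multiplying by $c_j/c_i$ gives $\mu^2G_+\tilde J=\mu^2J(-s)-\Delta A(-s)$, while by definition $\mu^2G_+\tilde J_+=\mu^2J(-s-1)+\Delta A(-s)$. Adding these and using $J(-s-1)+J(-s)=A(-s)$, we get $\tilde J+\tilde J_+=\tilde A_+$.

Fourier inversion of $\tilde A$ defines a smooth function $\tilde\phi$ that decays exponentially in $\theta$. Its transform $J$ differs from $\tilde J$ by a bounded holomorphic antiperiodic function, which vanishes by Liouville's theorem. Eq.~(\ref{partq}) then states that $\tilde\phi$ solves the 't~Hooft equation with the same $\mu^2$. By Eq.~(\ref{G}) the map $\phi\to\tilde\phi$ is an involution. Each eigenspace is thus spanned by states with
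\be
A(1-s)=\eta\,G_{ij}(s)A(s),\qquad\eta=\pm1 .
\label{parity}
\ee
Since $G_{ij}(0)=m_i/m_j$, the case $s=0$ is the relation $m_j\int du\,\phi/(1-u)=\eta\,m_i\int du\,\phi/u$ of Callan, Coote and Gross \cite{ccg}. It identifies $-\eta$ as the intrinsic parity. Reflecting the wave function exchanges $i$ and $j$ and leaves $\eta$ unchanged.

By Eqs.~(\ref{G}) and (\ref{parity}), the substitution $s\to-s$ acts as
\be
A_+\to\eta GA,\qquad A+A_+\to\eta G\,\frac{\mu^2J}{c_i},\qquad\mu^2J\to\eta G\,c_j(A+A_+).
\ee
We apply it to Eqs.~(\ref{NT}) and (\ref{ab}). The three factors $G$ multiply to one, the factors $c_3$ cancel in $a_r$, and $\sin\pi s$ changes sign. With $\eta_{\rm tot}$ the product of the three signs,
\be
N_r=-\eta_{\rm tot}\langle XYZ\rangle=\eta_{\rm tot}N_r,\qquad a_r=-\eta_{\rm tot}\,b_r .
\ee
The on-shell vertex is therefore
\be
\Gamma_r=\epsilon N_r\quad(\eta_{\rm tot}=+1),\qquad\Gamma_r=T_r\quad(\eta_{\rm tot}=-1).
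\ee
When the decay is allowed, the two roots $\zeta_\pm$ of $t=\mu_r^2$ have opposite $\epsilon$, and hence
\be
\Gamma_r(\zeta_+)=-\eta_{\rm tot}\,\Gamma_r(\zeta_-).
\ee
With the usual assignment $\eta=(-1)^n$ for the $n$-th state, this is Eq.~(2.36) of Ref.~\cite{koch}.

\section{The chiral limit}

For light quarks, the numerical results of Ref.~\cite{mb} show a nearly flat pion OFPD in the region $x<\zeta$, which changes sign near $\zeta=0.5$ and contributes little to the form factor. The smallness was left without a quantitative explanation. At $m=0$ the vertex vanishes identically \cite{koch,sy}, but so does the denominator $t-\mu_0^2$, and the limit must be taken with care.

Let all masses equal $m\to0$ at fixed $\zeta$, and let $\psi=\psi'=\phi_0$ be the ground state, which is positive and symmetric. We show in the Appendix that
\be
M^2=\frac{2\pi}{\sqrt3}\,m+O(m^2),\qquad|\partial_\theta\psi|\le Cm,\qquad|\psi-1|\le Cm(1+|\theta|),
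\label{chi}
\ee
where the mass formula is well known. It follows that the $y$ integral in Eq.~(\ref{vertex}) is $O(m)$ times a function of $x$ with only logarithmic singularities. Thus $\sum_r\Gamma_r^2=O(m^2)$.

The quadratic form of Eq.~(\ref{th}) is at least $\int\phi^2-(\int\phi)^2$, so that $\mu_r^2\ge1$ for $r\ge1$. Since $t<0$, the excited states contribute only $O(m)$ to Eq.~(\ref{old}). For the ground state, Eq.~(\ref{chi}), antisymmetry in $x\leftrightarrow y$, and Eq.~(\ref{th}) give
\be
\Gamma_0=\int_0^\zeta\!dx\int_\zeta^1\!dy\,\frac{\psi(x)-\psi(y)}{(y-x)^2}+O(m^2)
=\int_0^\zeta\!dx\left[M^2-\frac{m^2}{x(1-x)}\right]\psi(x)+O(m^2).
\ee
The integral from $0$ to $1/2$ vanishes by symmetry, so $\Gamma_0=M^2(\zeta-\frac12)+O(m^2)$. Dividing by $t-M^2=-M^2(1-\zeta+\zeta^2)/\bz$, we find
\be
f_\zeta(x)\to1\quad(x>\zeta),\qquad f_\zeta(x)\to\frac{(1-\zeta)(1-2\zeta)}{2(1-\zeta+\zeta^2)}\quad(x<\zeta),
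\label{flat}
\ee
with an error $O(m)$ in $L^2(0,1)$.

The sign change occurs exactly at $\zeta=1/2$. The second expression can be written as $\frac12-\epsilon/(t-M^2)$, which has the structure of Eq.~(\ref{main}) with a single pole. The pole term is of the Wess--Zumino type, cf.\ Ref.~\cite{koch}. Integrating Eq.~(\ref{flat}) gives $F(t)=M^2/(M^2-t)$, i.e.\ the pole dominance known from Ref.~\cite{jm}. The share of $F$ that comes from $x<\zeta$ is
\be
\frac{\zeta(1-2\zeta)}{2-\zeta}.
\ee
Its maximum is $7-4\sqrt3\approx0.07$, and its magnitude stays below $0.09$ for $\zeta\le0.6$, the range shown in Ref.~\cite{mb}. The suppression is thus due to the two zeros at $\zeta=0$ and $\zeta=1/2$. It does not persist at large $\zeta$, where the share tends to $-1$.

\section{Summary}

We have rewritten the OFPDs of the 't~Hooft model as the sum of a term with polynomial moments and a meson-exchange term with constant couplings, Eq.~(\ref{main}). The couplings are single integrals over the transforms of three wave functions. For all positive quark masses and all states, this establishes polynomiality, the analytic structure of all moments in $t$, and the parity relation for the three-meson vertex. In the chiral limit the pion OFPD reduces to two plateaus, whose heights account for the features seen numerically in Ref.~\cite{mb}.

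In this model the region $x<\zeta$ plays two roles. One part of it is fixed by the external wave functions and cancels every nonanalytic term of the overlap. The other part contains the meson poles and affects only the highest powers of $\zeta$ in each moment.

Our derivation starts from the leading-order expression (\ref{old}) and does not address $1/N_C$ corrections. The wave functions themselves must still be found from Eq.~(\ref{th}). Since Section III relies on the kernel $1/(x-y)^2$, we make no claim that the couplings take a similarly simple form in $QCD_{3+1}$.

\appendix
\section{Estimates on the wave functions}

In the variable $\theta$ one has $du\,du'/(u-u')^2=d\theta\,d\theta'/[4\sinh^2\frac12(\theta-\theta')]$. Functions with a finite quadratic form lie in $L^2(d\theta)$, and Eq.~(\ref{th}) becomes
\be
\big[\Omega(-i\partial_\theta)+V\big]\phi=0,\qquad V=m_i^2(1-u)+m_j^2u-\mu^2u(1-u),
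\label{thth}
\ee
where
\be
\Omega(k)=\int_{-\infty}^\infty d\theta\,\frac{1-\cos k\theta}{4\sinh^2(\theta/2)}=\pi k\coth\pi k-1 .
\label{omega}
\ee
The Fourier transform of Eq.~(\ref{thth}) is the second relation in Eq.~(\ref{tq}).

{\it Analyticity.} We use a weight argument of the Combes--Thomas type \cite{ct}. Let $\kappa<\pi$ and $w(k)=\exp[\kappa\min(|k|,n)]$. Away from $k=0$, the Fourier transform of $V$ is bounded by $C(|k|^{-1}+|k|)e^{-\pi|k|}$. Also $|w(k)/w(k')-1|\le e^{\kappa|k-k'|}-1$. Hence the kernel of $wVw^{-1}-V$ in $k$ space is bounded by an integrable function of $k-k'$, independently of $n$.

Eq.~(\ref{thth}) then gives $\|\Omega w\hat\phi\|\le C\|w\hat\phi\|$. Choose $k_0$ such that $\Omega\ge2C$ for $|k|>k_0$. Splitting the norm at $k_0$ yields $\|w\hat\phi\|\le2e^{\kappa k_0}\|\hat\phi\|$, and $n\to\infty$ shows that $e^{\kappa|k|}\hat\phi\in L^2$. So $\phi$ is holomorphic and bounded in every strip $|{\rm Im}\,\theta|\le\kappa<\pi$.

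{\it Decay.} For $0<\gamma_0<1$, Eq.~(\ref{omega}) shows that ${\rm Re}\,\Omega(k)\ge\pi\gamma_0\cot\pi\gamma_0-1$ in the strip $|{\rm Im}\,k|\le\gamma_0$. For small $\gamma_0$ we thus have ${\rm Re}(\Omega+m_i^2)>0$ there, which is the statement ${\rm Re}\,c_i>0$ used in Section V. The function $1/(\Omega+m_i^2)$ is then holomorphic in the strip and $O(1/|k|)$. Its convolution kernel $g$ therefore obeys $e^{\gamma_0|\theta|}g\in L^2$.

Now $\phi=g*[(m_i^2-V)\phi]$, where $m_i^2-V$ is bounded and is $O(e^\theta)$ for $\theta\to-\infty$. Consequently $e^{-\gamma_0\theta}\phi$ is a convolution of two $L^2$ functions and is bounded. The same argument with $m_j$ bounds $e^{\gamma_0\theta}\phi$. Finally, apply the Phragm\'en--Lindel\"of theorem to $\phi\exp[\pm\gamma_0(\theta+i\theta^2/2\kappa)]$ in $0\le{\rm Im}\,\theta\le\kappa$, and use that $\phi$ is real on the axis. This gives
\be
|\phi|\le C\exp\left[-\gamma_0|{\rm Re}\,\theta|\,(1-|{\rm Im}\,\theta|/\kappa)\right],
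\ee
which for $\kappa>3\pi/4$ implies Eq.~(\ref{reg}).

{\it Small masses.} Let $m_i=m_j=m$. Since $\Omega\le\pi^2k^2/3$, the trial function $e^{-m|\theta|}$ gives $M^2=O(m)$. Write
\be
\frac1{m^2+\Omega}=\frac1{m^2+\pi^2k^2/3}+B(k),\qquad0\le B\le\frac1\Omega-\frac3{\pi^2k^2}\le\frac C{1+|k|}.
\ee
The function $\chi=u(1-u)\psi$ has norm at most one in both $L^1(d\theta)$ and $L^2(d\theta)$, and Eq.~(\ref{thth}) reads
\be
\psi=M^2\left[\frac{\sqrt3}{2\pi m}\,e^{-\sqrt3\,m|\theta|/\pi}*\chi+B(-i\partial_\theta)\chi\right].
\label{chiint}
\ee
Uniformly in $m$, the derivative of the first term in brackets is bounded, and that of the second is in $L^2$. Hence $\partial_\theta\chi$ is bounded in $L^2$. The second term then has two derivatives in $L^2$, so that it and its first derivative are uniformly bounded.

It follows that $|\partial_\theta\psi|\le CM^2$. Normalization now gives $|\psi-1|\le CM^2(1+|\theta|)$. Evaluating Eq.~(\ref{chiint}) at $\theta=0$ yields $\sqrt3M^2/2\pi m=1+O(m)$, which completes the proof of Eq.~(\ref{chi}).

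\begin{thebibliography}{99}
\bibitem{ji} X. Ji, Phys. Rev. Lett. {\bf 78}, 610 (1997).
\bibitem{ar} A. V. Radyushkin, Phys. Rev. D {\bf 56}, 5524 (1997); hep-ph/0101225.
\bibitem{thooft} G. 't Hooft, Nucl. Phys. {\bf B75}, 461 (1974).
\bibitem{einhorn} M. B. Einhorn, Phys. Rev. D {\bf 14}, 3451 (1976).
\bibitem{mb} M. Burkardt, Phys. Rev. D {\bf 62}, 094003 (2000), hep-ph/0005209.
\bibitem{jia} Y. Jia, Z. Mo, X. Xiong and R. Yu, arXiv:2401.12786.
\bibitem{ccg} C. G. Callan, N. Coote and D. J. Gross, Phys. Rev. D {\bf 13}, 1649 (1976).
\bibitem{sy} A. I. Syamtomov, arXiv:2606.16625; arXiv:2607.16426.
\bibitem{koch} I. V. Kochergin, arXiv:2405.04031.
\bibitem{pw} M. V. Polyakov and C. Weiss, Phys. Rev. D {\bf 60}, 114017 (1999).
\bibitem{flz} V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, J. Phys. A {\bf 42}, 304012 (2009).
\bibitem{ak} F. Ambrosino and S. Komatsu, arXiv:2312.15598; A. Artemev, A. Litvinov and P. Meshcheriakov, {\it QCD$_2$ 't Hooft model: two-flavor mesons spectrum} (2025).
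\bibitem{jm} R. L. Jaffe and P. F. Mende, Nucl. Phys. {\bf B369}, 189 (1992).
\bibitem{gl} B. Grinstein and R. F. Lebed, hep-ph/9708396.
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\end{thebibliography}
\end{document}
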